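# On the Convergence Rate of Truncated Generalized Gibbs Ensembles in the Ising and Lieb–Liniger Field Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct truncated Generalized Gibbs Ensembles (GGE) that need no momentum cutoff, for the Ising field theory and for the repulsive Lieb–Liniger model. We prove that their Lagrange multipliers exist, are unique, and give a convergent sequence of ensembles. After an Ising mass quench, and after the Lieb–Liniger quench from a condensate at any coupling, the relative entropy per unit length between the stationary state and the ensemble with $M$ charges is $\exp[-2\pi\sqrt{3M}+O(\log M)]$. The exponent is optimal for charges with rational eigenvalues of total degree $M$, supplemented by one logarithmic charge. By contrast, the ultra-local and semi-local truncations of the Ising field theory leave an $L^2$ error of order at least $M^{-5/2}$ in the fermion Green's function, however their parameters are chosen.

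## 1. Introduction

The local properties of an integrable system at late times after a quench are expected to be those of a generalized Gibbs ensemble [1]. Such an ensemble involves infinitely many conserved charges. In practice one keeps $M$ of them and fixes their Lagrange multipliers from the initial data, which defines a *truncated GGE* [2]. In a field theory the choice of charges is delicate, because the ultra-local ones usually have divergent expectation values. The semi-local charges of Ref. [3], whose densities extend over a finite distance $\alpha$, were introduced to overcome this and to provide a complete set.

Essler, Mussardo and Panfil [4] compared the two truncations for a mass quench in the Ising field theory. Using a momentum cutoff, they found numerically that both reproduce the stationary Green's function, and that the semi-local one does somewhat better. They proposed the Lieb–Liniger model as the next case to study. Locality and truncation of field theory GGEs were also analysed in Ref. [5]. Pozsgay, Vernier and Werner [6] showed that truncated GGEs of the XXZ chain can approximate the stationary state arbitrarily well. Closest to the present work, Palmai and Konik [7] expanded the known driving term of the Lieb–Liniger condensate quench in quasi-local charges, such as those with eigenvalues $\cos(2j\arctan k)$, and tested the expansion numerically. To our knowledge, no rate of convergence has been proved for these field theory ensembles.

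The purpose of this paper is to determine such rates. We show that the truncations of Ref. [4], and the cosine charges of Ref. [7], converge at best as a power of $M$. We then construct charges that converge root-exponentially in both theories, and prove matching upper and lower bounds. The charges do not depend on the quench, and their multipliers are fixed by the initial expectation values alone.

Two ideas come from elsewhere. The first is that maximum entropy estimates are controlled by an approximation problem for the exponent [8]. The second is that rational functions resolve singularities at a root-exponential rate [9], provided their poles cluster in a tapered way [10]. The approximation lemmas of Section 3.2 are variants of this classical theory, and we prove them in the form we need.

## 2. The two field theories and their conserved charges

The Ising field theory describes free fermions with dispersion $\sqrt{m^2+v^2k^2}$, and we set $m=v=1$. For the Lieb–Liniger model, $H=-\sum_i\partial_i^2+2c_{\rm LL}\sum_{i<j}\delta(x_i-x_j)$, we choose the unit of length so that $c_{\rm LL}=2$. The density remains arbitrary. In both cases we write

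$$\omega(k)=\sqrt{1+k^2},\qquad u=\frac{k^2}{1+k^2}.$$

We work in the thermodynamic limit, using the thermodynamic Bethe ansatz [11]. The scattering kernel is

$$\varphi=0\quad\text{(Ising)},\qquad \varphi(k)=\frac{2}{\pi(k^2+4)}=\frac2\pi\,\frac{1-u}{4-3u}\quad\text{(Lieb–Liniger)}.$$

A *state* is an even filling function $\vartheta(k)$ with $0<\vartheta<1$ almost everywhere and $\int\vartheta\,(1+\log\omega)\,dk<\infty$. In the Ising case $\vartheta$ is the mode occupation number. The root density $\rho$, the density of states $\rho_t$ and the entropy per unit length $s$ are given by

$$\rho=\vartheta\rho_t,\qquad \rho_t=\frac1{2\pi}+\varphi*\rho,\qquad s=\int\rho_t\,h(\vartheta)\,dk, \tag{1}$$

where $h(a)=-a\log a-(1-a)\log(1-a)$. Since $\varphi$ is symmetric and decreasing in $|k|$,

$$0\le\vartheta\le1,\quad\|\vartheta\|_1\le A\quad\Longrightarrow\quad\|\varphi*\vartheta\|_\infty\le\theta(A):=\int_{-A/2}^{A/2}\varphi\,dk<1. \tag{2}$$

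Hence (1) has a unique bounded solution, and $\rho_t\ge1/2\pi$.

A charge with single-particle eigenvalue $q(k)$ has density $\int q\rho\,dk$. A GGE is specified by its driving term $w=\sum_j\lambda_jq_j$. Its filling function is $\vartheta_\varepsilon=(1+e^{\varepsilon})^{-1}$, where

$$\Phi(\varepsilon):=\varepsilon+\varphi*L(\varepsilon)=w,\qquad L(\varepsilon)=\log(1+e^{-\varepsilon}). \tag{3}$$

We will use one further property of the kernel. In the strip $|{\rm Im}\,k|<1$ we have $|\varphi(k-k')+\varphi(k+k')-2\varphi(k)|\le C\min(k'^2,1)$ for real $k'$. For any even $\chi\in L^1$ it follows that

$$\varphi*\chi=\varphi\int\chi\,dk+A_\chi,\qquad |A_\chi|\le C\int u|\chi|\,dk, \tag{4}$$

with $A_\chi$ even and analytic in that strip. Throughout, $c$ and $C$ denote positive constants that may depend on the state, but not on the number of charges.

We now define our charges. For large $M$ put

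$$p=\lceil\sqrt M\log M\rceil,\qquad n=M-p-2,\qquad \eta=n^{12}e^{-4\pi\sqrt{n/3}},$$

$$z_j=2n\exp\Big[4\pi\big(\sqrt{j/3}-\sqrt{n/3}\,\big)\Big],\qquad j=1,\dots,n.$$

Let $U\subset L^2(0,1)$ be the span of the functions $1/(t+z_j)$. Let $\tau_1,\dots,\tau_n\in(0,1)$ be the eigenvalues of multiplication by $t$ compressed to $U$, and set $t_j=\tau_j+\eta$. The eigenvalues of our charges span

$$V_M={\rm span}\Big\{\log\omega;\ \ 1,u,\dots,u^p;\ \ \frac1{u+t_1},\dots,\frac1{u+t_n}\Big\}. \tag{5}$$

All $M$ charges have finite density in every state. The powers of $u$ span the same space as the cosine charges of Ref. [7]. Up to constants, the last $n$ eigenvalues are Lorentzians $1/(k^2+\kappa_j^2)$ with $\kappa_j^2=t_j/(1+t_j)$.

These charges are exponentially weighted superpositions of semi-local ones. In the Lieb–Liniger model the semi-local eigenvalues are proportional to $\cos k\alpha$ [3], and

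$$\frac1{k^2+\kappa^2}=\int_0^\infty\frac{e^{-\kappa\alpha}}{\kappa}\cos k\alpha\,d\alpha,\qquad \log\omega=\int_0^\infty\frac{e^{-\alpha}}{\alpha}(1-\cos k\alpha)\,d\alpha .$$

In the Ising theory they are $\omega\cos k\alpha$, and the weight is the cosine transform of $q/\omega$, a function analytic in a strip. In both theories the decay lengths are $O(\eta^{-1/2})$.

## 3. Mass quench and interaction quench

Call a state *regular* if $\vartheta=\vartheta_{\varepsilon_*}$, where $L(\varepsilon_*)\in L^1$ and

$$\Phi(\varepsilon_*)=w_*=\sigma\log u+\beta_*\log\omega+f(u), \tag{6}$$

with $\sigma=\pm1$, $\beta_*>1$, and $f$ real analytic on the closed interval $[0,1]$. Since $\varepsilon_*-w_*$ is bounded, a regular state obeys

$$c\,u\,\omega^{-\beta_*}\le\vartheta(1-\vartheta)\le C\,u\,\omega^{-\beta_*},\qquad \vartheta\le C\omega^{-\beta_*},\qquad 1-\vartheta\ge cu. \tag{7}$$

For the Ising quench from a mass $m_0>0$, $m_0\ne1$, the stationary occupation is [4]

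$$\vartheta=\frac12\Big(1-\frac{k^2+m_0}{\omega\sqrt{k^2+m_0^2}}\Big).$$

Computing $w_*=\log(1/\vartheta-1)$ gives (6) with $\sigma=-1$, $\beta_*=2$ and

$$f(u)=2\log\frac{\sqrt{u+m_0^2(1-u)}+u+m_0(1-u)}{|m_0-1|}.$$

For the Lieb–Liniger quench from the non-interacting condensate, De Nardis et al. [12] found $w_*=\log[k^2(k^2+1)]+{\rm const}$ in our units, together with an explicit solution $\varepsilon_*$ for which $L(\varepsilon_*)$ is integrable. This is (6) with $\sigma=1$, $\beta_*=4$ and constant $f$. Both stationary states are therefore regular.

### 3.1. Truncated GGE built from cutoff-free charges

Let $X$ be the Banach space of functions $\beta\log\omega+g$, with $g$ even, bounded and continuous. Let $X_+$ be the open subset $\beta>1$. Then $\Phi$ is a $C^1$ map from $X_+$ to itself, and $\vartheta_\varepsilon$ is a state for each $\varepsilon\in X_+$.

Fix a state $\vartheta$. We measure the error of an ensemble by its relative entropy per unit length,

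$$\mathcal D(\varepsilon)=\int\rho_t\,D(\vartheta\|\vartheta_\varepsilon)\,dk,\qquad D(\vartheta\|\vartheta_\varepsilon)=\vartheta\varepsilon+L(\varepsilon)-h(\vartheta)\ge0 .$$

Here $D$ is the relative entropy of two Bernoulli distributions. Inserting (1) into $\int\rho_tL(\varepsilon)\,dk$ gives, for $\varepsilon\in X_+$ and $w=\Phi(\varepsilon)$,

$$\mathcal D(\varepsilon)=\int w\rho\,dk-s+\mathcal P(w),\qquad \mathcal P(w)=\frac1{2\pi}\int L(\varepsilon)\,dk. \tag{8}$$

**Lemma 1.** *The map $\Phi$ is a $C^1$ diffeomorphism of $X_+$ onto an open set. Suppose $\varepsilon\in X_+$ and $\|\vartheta_\varepsilon\|_1\le A$, and put $\theta=\theta(eA)$. Then for every even continuous $g$ with $\|g\|_\infty\le1-\theta$ there is $\delta\in X$ such that $\Phi(\varepsilon+\delta)=\Phi(\varepsilon)+g$ and $\|\delta\|_\infty\le\|g\|_\infty/(1-\theta)$.*

*Proof.* If $\Phi(\varepsilon)=\Phi(\varepsilon')$, then $\varepsilon-\varepsilon'$ is bounded and
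$$|\varepsilon-\varepsilon'|\le\varphi*\big(\max(\vartheta_\varepsilon,\vartheta_{\varepsilon'})\,|\varepsilon-\varepsilon'|\big).$$
By (2), $\varepsilon=\varepsilon'$. The derivative $\delta\mapsto\delta-\varphi*(\vartheta_\varepsilon\delta)$ preserves the coefficient of $\log\omega$, and by (2) it is invertible on bounded functions. The inverse function theorem gives the first claim.

For the second claim, note that $\vartheta_{\varepsilon-1}\le e\vartheta_\varepsilon$. Hence $\delta\mapsto g-\varphi*[L(\varepsilon+\delta)-L(\varepsilon)]$ is a contraction of the ball $\|\delta\|_\infty\le1$, with constant $\theta$. ∎

**Theorem 1.** *Let $\vartheta$ be any state. Let $V\subset X$ be finite dimensional and contain the constants and $\log\omega$. There is exactly one $w\in V\cap\Phi(X_+)$ whose state $(\vartheta_V,\rho_V)$ satisfies $\int q\rho_V\,dk=\int q\rho\,dk$ for all $q\in V$. Its entropy excess is*

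$$\Delta s(V):=s_V-s=\min\{\mathcal D(\varepsilon):\varepsilon\in X_+,\ \Phi(\varepsilon)\in V\}. \tag{9}$$

*If $\Delta s(V)\le1$, then*

$$\|\vartheta-\vartheta_V\|_1+\|\vartheta-\vartheta_V\|_2+\|\rho-\rho_V\|_1\le C\sqrt{\Delta s(V)}. \tag{10}$$

*Moreover, $\Delta s(V_M)\to0$ as $M\to\infty$.*

*Proof. Existence.* The set $V\cap\Phi(X_+)$ is open in $V$. By Lemma 1 it contains $2\log\omega+\mu$ for large $\mu$, because $\|\varphi*L(2\log\omega+\mu)\|_\infty\to0$. Take a minimizing sequence $w_i=\Phi(\varepsilon_i)$ for (9).

Suppose that $\|w_i\|\to\infty$. Along a subsequence, $w_i/\|w_i\|\to\hat w\ne0$. Since $D\ge\min(\vartheta,1-\vartheta)|\varepsilon|-h(\vartheta)$, the integrals $\int\min(\vartheta,1-\vartheta)|\varepsilon_i|\,dk$ are bounded. So $\varepsilon_i/\|w_i\|\to0$ almost everywhere along a further subsequence. As $w_i\ge\varepsilon_i$, we get $\hat w\ge0$ and hence $\int\hat w\rho\,dk>0$. Then (8) gives $\mathcal D(\varepsilon_i)\to\infty$, a contradiction.

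We may thus assume $w_i\to w$. By (8), the integrals $\int L(\varepsilon_i)\,dk$ are bounded. Since $L(w_i)\le L(\varepsilon_i)$, Fatou's lemma shows that $w\in X_+$. The functions $\varphi*L(\varepsilon_i)$ are uniformly bounded and uniformly Lipschitz, so a subsequence converges locally uniformly. Also $L(\varepsilon_i)\le C\omega^{-\beta'}$ for some $\beta'>1$. By dominated convergence, $w=\Phi(\varepsilon)$ with $\varepsilon\in X_+$, and $\varepsilon$ is a minimizer.

*Matching and uniqueness.* Let $\rho_w$ and $s_w$ belong to the GGE with driving term $w$. Applying (8) to that state shows that $w'\mapsto\int w'\rho_w\,dk-s_w+\mathcal P(w')$ is non-negative and vanishes only at $w'=w$. So $d\mathcal P(w)\,q=-\int q\rho_w\,dk$, and the stationarity condition at the minimizer is the matching condition.

Conversely, let $w\in V\cap\Phi(X_+)$ satisfy the matching condition. For $w'\in V\cap\Phi(X_+)$, the right side of (8) then equals $s_w-s$ plus the non-negative function just described. This proves uniqueness and (9).

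*Error bound.* The inequality $D(a\|b)\ge(\sqrt a-\sqrt b)^2$ gives $\|\sqrt\vartheta-\sqrt{\vartheta_V}\|_2^2\le2\pi\Delta s$. The Cauchy–Schwarz inequality and $0\le\vartheta,\vartheta_V\le1$ then bound the first two terms in (10). Subtracting the two copies of (1) and using (2) gives $\|\rho_t-\rho_{t,V}\|_\infty\le C\|\vartheta-\vartheta_V\|_1$, which bounds the third.

*Convergence.* We can make $\mathcal D(\varepsilon)$ arbitrarily small with an $\varepsilon\in X_+$ that equals $2\log\omega$ for large $|k|$. Indeed, $D(\vartheta\|\vartheta_{2\log\omega})$ is integrable, so the tails contribute little. On the remaining interval, clip $\log(1/\vartheta-1)$ at $\pm A$, which gives $D\le e^{-A}$. Then approximate the result in $L^1$ by a continuous function, using that $D$ is $1$-Lipschitz in $\varepsilon$.

For such an $\varepsilon$, the function $\Phi(\varepsilon)-2\log\omega$ is continuous in $u\in[0,1]$, so it is a uniform limit of polynomials in $u$. Lemma 1, the bound $|\partial_\varepsilon D|\le\vartheta+\vartheta_\varepsilon$ and (9) give $\limsup_M\Delta s(V_M)\le\mathcal D(\varepsilon)$. ∎

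For later use, let $\Psi(\delta)=\min(\delta^2,|\delta|)$. The second derivative of $D(\vartheta_\varepsilon\|\vartheta_{\varepsilon+\delta})$ in $\delta$ is $\vartheta_{\varepsilon+\delta}(1-\vartheta_{\varepsilon+\delta})$, which lies within a factor $e^{\pm|\delta|}$ of its value at $\delta=0$. Integrating twice gives

$$c\,\Psi(\delta)\le\frac{D(\vartheta_\varepsilon\|\vartheta_{\varepsilon+\delta})}{\vartheta_\varepsilon(1-\vartheta_\varepsilon)}\le e^{|\delta|}-1-|\delta| . \tag{11}$$

### 3.2. Rational approximation of the logarithm

By (9), the rate of convergence depends on how well the charges resolve the term $\log u$ in (6).

**Lemma 2.** *Fix $r>0$. Let $y_j=\pi\sqrt{j/r}$ for $j=1,\dots,n$, and $Y=y_n$. For large $n$, for $y\le Y-\log n$ and for every $i$,*

$$\prod_j\tanh\frac{|y-y_j|}2\le Cn^2e^{-ry},\qquad \prod_{j\ne i}\coth\frac{|y_i-y_j|}2\le Cn^2e^{ry_i}.$$

*Proof.* Put $G(x)=\log\coth(|x|/2)$, so that $\int G\,dx=\pi^2/2$, and put $\tilde G=\min(G,\log n)$. The counting function of the $y_j$ differs from $ry'^2/\pi^2$ by less than $1$ on $[0,Y]$, and agrees with it at both ends. The total variation of $\tilde G$ is $2\log n$. Integration by parts gives

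$$\Big|\sum_j\tilde G(y-y_j)-\frac{2r}{\pi^2}\int_0^Y\tilde G(y-y')\,y'\,dy'\Big|\le2\log n .$$

For $0\le y\le Y-\log n$, the integral is at least
$$\int_{y-\log n}^{y+\log n}\tilde G(y-y')\,y'\,dy'=y\int_{-\log n}^{\log n}\tilde G\,dx\ge y\Big(\frac{\pi^2}2-\frac Cn\Big).$$
This proves the first bound, which is trivial for $y<0$.

For $y\ge0$ the integral is at most $\pi^2y/2+C$. The $y_j$ are at least $c/\sqrt n$ apart, so $G=\tilde G$ on their differences. This proves the second bound. ∎

**Lemma 3.** *With $t_j$ and $\eta$ as in Section 2, there are weights $\gamma_j$ such that*
$$E(u)=\log(1+1/u)-\sum_{j=1}^n\frac{\gamma_j}{u+t_j}$$
*satisfies, for large $n$ and $0<u\le1$,*

$$0\le E(u)\le3(\eta/u)^{3/4},\qquad E(u)\le1+\log(1+\eta/u). \tag{12}$$

*Proof.* We use the Galerkin error formula of rational Krylov methods, cf. Ref. [13]. Let $\psi_j\in U$ be orthonormal eigenvectors belonging to the $\tau_j$, and put $\gamma_j=(\int_0^1\psi_j\,dt)^2$. Completing the square gives, for $z>0$,

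$$E_0(z):=\log(1+1/z)-\sum_j\frac{\gamma_j}{z+\tau_j}=\min_{\psi\in U}\int_0^1(z+t)\Big(\frac1{z+t}-\psi(t)\Big)^2dt .$$

Let $B(z)=\prod_j(z-z_j)/(z+z_j)$. Since $B(z)B(-z)=1$, the function $\psi(t)=[1-B(z)B(t)]/(z+t)$ belongs to $U$. Hence

$$0\le E_0(z)\le B(z)^2\int_0^1\frac{B(t)^2}{z+t}\,dt .$$

Take $r=3/16$ in Lemma 2 and put $z_*=2ne^{-Y}$, so that $z_j=z_*e^{y_j}$. Then $|B(z)|\le Cn^2(z_*/z)^{3/16}$ for $0<z\le2$. In this range, and for large $n$,
$$E_0(z)\le Cn^8(z_*/z)^{3/4}\le(\eta/z)^{3/4}.$$
Finally, $E(u)-E_0(u+\eta)$ lies between $0$ and $\log(1+\eta/u)$, which is at most $\frac43(\eta/u)^{3/4}$. ∎

The degree of a rational function will mean the larger of the degrees of its numerator and denominator.

**Lemma 4.** *Fix $r>0$, and let $k_*=\exp(-\pi\sqrt{(2N+2)/r})$. For large $N$, every real rational function $R$ of degree at most $N$ satisfies*

$$\int_{k_*/e}^1\big|\log k^2-R(k^2)\big|\Big(\frac k{k_*}\Big)^r\frac{dk}k\ge cN^{-3}.$$

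*Proof.* Write $R=P/Q$. Choose $2N+2$ distinct points $k_i>0$ with $Q(k_i^2)\ne0$. Put $\Omega(z)=\prod_i(z-k_i^2)$ and $a_i=Q(k_i^2)^2/\Omega'(k_i^2)$. The polynomials $Q^2$ and $PQ$ have degree at most $2N$, so $\sum_ia_i=\sum_ia_iR(k_i^2)=0$.

Now use $\log z=\int_0^\infty[(1+t)^{-1}-(z+t)^{-1}]\,dt$ and the partial fraction expansion of $Q^2/\Omega$. This gives

$$\sum_ia_i\big[\log k_i^2-R(k_i^2)\big]=\int_0^\infty\frac{Q(-t)^2}{\Omega(-t)}\,dt=\int_{-\infty}^\infty|H(iy)|^2|y|\,dy=:J>0,$$

where $H(k)=Q(k^2)/\prod_j(k+k_j)$. Cauchy's formula for $\sqrt k\,H(k)$ in the right half-plane, followed by the Cauchy–Schwarz inequality, yields $4k^2H(k)^2\le J/\pi$ for $k>0$. Also
$$|a_i|=4k_i^2H(k_i)^2\prod_{j\ne i}\frac{k_i+k_j}{|k_i-k_j|}.$$
Dividing by $J$, we obtain

$$\pi\le\sum_i\big|\log k_i^2-R(k_i^2)\big|\prod_{j\ne i}\frac{k_i+k_j}{|k_i-k_j|}.$$

Take $k_i=\lambda k_*e^{y_i}$, with $n=2N+2$ in Lemma 2 and $1/e\le\lambda\le1$. The product is then at most $CN^2(k_i/k_*)^r$. Integrating against $d\lambda/\lambda$ proves the claim. ∎

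## 4. Results

### 4.1. Truncated GGE with rational charges

**Theorem 2.** *For every regular state there is a constant $C$ such that the following hold for all large $M$.*

*(a) The ensemble built from (5) satisfies $\Delta s(V_M)\le M^Ce^{-2\pi\sqrt{3M}}$.*

*(b) Let $\varepsilon$ be even, with $L(\varepsilon)\in L^1$ and $\Phi(\varepsilon)=\beta\log\omega+R(k^2)$. Here $\beta$ is any real number and $R$ is any real rational function of degree at most $M$. Then $\mathcal D(\varepsilon)\ge M^{-C}e^{-2\pi\sqrt{3M}}$.*

*In particular,*

$$\log\Delta s(V_M)=-2\pi\sqrt{3M}+O(\log M). \tag{13}$$

Part (b) allows the poles of $R$ to be adapted to the quench. In the Lieb–Liniger model it also covers the ultra-local charges, whose eigenvalues are polynomials.

We use Bernstein's theorem in both parts. A function that is analytic and bounded by $K$ in a fixed complex neighbourhood of an interval is approximated on that interval, by a polynomial of degree $d$, to within $CKe^{-cd}$.

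*Proof of (a).* The trial function $\tilde\varepsilon=\varepsilon_*+\sigma E(u)$ lies in $X_+$, because $E$ cancels the singularity of $\log u$. By (7) and (12), $\|\vartheta_{\tilde\varepsilon}\|_1\le C$.

Put $\chi=L(\tilde\varepsilon)-L(\varepsilon_*)$. Then $|\chi|\le E$ everywhere, and $|\chi|\le C\omega^{-\beta_*}E$ for $|k|\ge1$. So (12) gives
$$\int|\chi|\,dk\le C,\qquad \int u|\chi|\,dk\le C\eta^{3/4}.$$
By (4) and (6),

$$\Phi(\tilde\varepsilon)=\beta_*\log\omega-\sigma\sum_j\frac{\gamma_j}{u+t_j}+\Big[f(u)+\sigma\log(1+u)+\varphi\int\chi\,dk\Big]+A_\chi ,$$

with $\|A_\chi\|_\infty\le C\eta^{3/4}$. The interaction has thus contributed a negligible term and a multiple of $\varphi$.

The bracket is analytic in $u$ and bounded, uniformly in $M$, in a fixed neighbourhood of $[0,1]$. A polynomial of degree $p$ approximates it to within $Ce^{-cp}$, which is smaller than $\eta^{3/4}$ for large $M$. Hence some $w\in V_M$ has $\|w-\Phi(\tilde\varepsilon)\|_\infty\le C\eta^{3/4}$. By Lemma 1, $w=\Phi(\varepsilon_*+\delta)$ with $|\delta|\le E+C\eta^{3/4}$.

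We estimate $D$ using (7), (11) and (12).

- Where $u\ge\eta$, we have $|\delta|\le C(\eta/u)^{3/4}\le C$, so $D\le C\eta^{3/2}u^{-1/2}\omega^{-\beta_*}$.
- Where $u\le\eta$, we have $D\le Cue^{|\delta|}\le C\eta$. This region has length $O(\sqrt\eta)$ in $k$.

Integrating and using (9),

$$\Delta s(V_M)\le C\eta^{3/2}\log(1/\eta)\le Cn^{19}e^{-2\pi\sqrt{3n}} .$$

Since $\sqrt n=\sqrt M-O(\log M)$, this proves (a).

*Proof of (b).* We may assume $\mathcal D(\varepsilon)\le1$. Put $\delta=\varepsilon-\varepsilon_*$ and $\chi=L(\varepsilon)-L(\varepsilon_*)$. By (7) and (11),

$$\int u\,\omega^{-\beta_*}\Psi(\delta)\,dk\le C\,\mathcal D(\varepsilon). \tag{14}$$

We also have $D=\vartheta L(-\varepsilon)+(1-\vartheta)L(\varepsilon)-h(\vartheta)$. As $1-\vartheta\ge cu$, this gives $\int u|\chi|\,dk\le C$. So $|A_\chi|\le C$ in the strip, and subtracting (6) from (3) yields

$$\delta=-\sigma\log k^2+b\log\omega+R_1(k^2)-f(u)-A_\chi . \tag{15}$$

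Here $b=\beta-\beta_*+2\sigma$, and $R_1=R-\varphi\int\chi\,dk$ is rational in $k^2$ of degree at most $M+1$.

We first bound $b$. For $k\ge1$ let $\zeta=\sqrt2/\omega\in(0,1]$. There (15) reads
$$\delta=-\tfrac12(\beta-\beta_*)\log\zeta^2+R_1+O(1),$$
and $R_1$ is rational in $\zeta^2$ of the same degree. From (14) and $|\delta|\le1+\Psi(\delta)$ we get $\int_0^1|\delta|\,\zeta^{\beta_*-1}\,d\zeta/\zeta\le C$. If $\beta\ne\beta_*$, divide by $\beta-\beta_*$ and apply Lemma 4 with $r=\beta_*-1$. In every case we obtain

$$|b|\le e^{C\sqrt M}. \tag{16}$$

Consequently the even function $b\log\omega-f-A_\chi$ is approximated on $[-1,1]$, to within $e^{-6\sqrt M}$, by a polynomial in $k^2$ of degree $O(\sqrt M)$. So on $(0,1]$,
$$|\delta|\ge|\log k^2-R_2(k^2)|-e^{-6\sqrt M},$$
where $R_2$ has degree at most $N=M+O(\sqrt M)$.

Apply Lemma 4 with $r=3/2$, for which $k_*^{3}=e^{-2\pi\sqrt{3(N+1)}}$. The error $e^{-6\sqrt M}$ is negligible, because $\pi\sqrt3<6$. Put $Z=k_*^{-3}\int_0^1k^2\Psi(\delta)\,dk$. Use the Cauchy–Schwarz inequality where $|\delta|\le1$, and $k\ge k_*/e$ where $|\delta|>1$. This gives

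$$cN^{-3}\le\int_{k_*/e}^1|\delta|\Big(\frac k{k_*}\Big)^{3/2}\frac{dk}k\le C\big(N^{1/4}\sqrt Z+Z\big).$$

Hence $Z\ge M^{-C}$. Since $\sqrt{N+1}=\sqrt M+O(1)$, inequality (14) proves (b). Finally, (b) applies to $V_M$, which gives (13). ∎

A lower bound must restrict the form of the charges, since $w_*$ is itself the eigenvalue of one non-local charge. In Theorem 2 the cost is the rational degree. If only the number of fitted multipliers matters, one can do better. Take $n=p^2$ and merge the Lorentzians into the single charge $\sum_j\gamma_j/(u+t_j)$, which is still independent of the quench. The proof of (a) then gives $\Delta s\le Ce^{-cp}$ with $p+3$ charges.

### 4.2. Truncated ultra-local and semi-local GGEs

The Ising ensembles of Ref. [4] use the eigenvalues $\omega k^{2j}$ or $\omega\cos k\alpha_j$. For any cutoff $\Lambda\ge1$, or with no cutoff, their occupation on $|k|\le1$ has the form

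$$\vartheta_P=\big(1+e^{\omega P}\big)^{-1},\qquad P(k)=\sum_{j=0}^M\lambda_jk^{2j}+\sum_{j=1}^M\lambda_j'\cos k\alpha_j . \tag{17}$$

We allow both families at once, with arbitrary real $\alpha_j$, $\lambda_j$ and $\lambda_j'$.

**Theorem 3.** *For large $M$ the following hold.*

*(a) After an Ising mass quench, every function (17) satisfies*

$$\int_{-1}^1D(\vartheta\|\vartheta_P)\,dk\ge cM^{-3},\qquad \|\vartheta-\vartheta_P\|_{L^2(-1,1)}\ge cM^{-5/2}.$$

*(b) For any regular state of either theory, the cosine charges of Ref. [7], supplemented by $\log\omega$, give*
$$\Delta s\big({\rm span}\{\log\omega,1,u,\dots,u^M\}\big)\ge cM^{-3}.$$

Both parts rest on the fact that a small translation invariant space cannot resolve a logarithm.

**Lemma 5.** *Let $F(x)=g(x)\log|x|+A(x)$ on $[-1,1]$, where $g,A\in C^2$, $g$ is even and $g(0)\ne0$. There is a constant $C_1$, depending only on $g$ and on a bound for $\|A''\|_\infty$, with the following property. Let $P$ lie in a translation invariant space of functions of dimension $d\ge1$. Let $N\ge C_1d$, $\ell=1/(N+1)$ and $x_j=\ell(j+\tau)$. Then for every $\tau\in[\frac14,\frac34]$,*

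$$\sum_{|j|\le N}|F(x_j)-P(x_j)|\ge|g(0)|/24 .$$

*Proof.* Normalize $g(0)=1$. The function $F-\log|x|$ has an integrable second derivative. So for $|j|<N$,

$$a_j:=F(x_{j+1})-2F(x_j)+F(x_{j-1})=\log\big|1-(j+\tau)^{-2}\big|+e_j,\qquad\sum_j|e_j|\le C\ell .$$

Thus $\sum_j|a_j|\le C$. For large $N$ we also have $|a_1|\ge\log\frac{49}{33}-C\ell\ge\frac13$.

Suppose the claim fails. Then the second differences $b_j$ of $P$ obey $\sum_j|a_j-b_j|\le\frac16$. The Toeplitz matrix $T=(b_{i-j})_{i,j=1}^N$ therefore has operator norm at most $C$, and squared Hilbert–Schmidt norm at least $(N-1)/36$. Its columns are samples of translates of one function in the given space, so its rank is at most $d$. Hence $(N-1)/36\le C^2d$, which is false when $C_1$ is large. ∎

*Proof of Theorem 3.* We first note a consequence of the lemma. Suppose that $\sum_j|\delta(x_j)|\ge c$ for every $\tau$, and put $S=\sum_j(j+\tau)^2\Psi(\delta(x_j))$. The Cauchy–Schwarz inequality gives $c\le C(\sqrt S+S)$, so $S$ is bounded below. Integrating over $\tau$,

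$$\int_{-1}^1x^2\,\Psi(\delta)\,dx\ge c\,\ell^3 . \tag{18}$$

(a) Apply Lemma 5 with $x=k$ and $F=w_*/\omega$, so that $g=-2/\omega$. The translates of $P$ span a space of dimension at most $4M+1$, so we may take $\ell\ge c/M$. With $\delta=\omega P-w_*$, the first bound follows from (7), (11) and (18).

For the second bound, suppose that for some $\tau$ we have $|\vartheta-\vartheta_P|\le\xi\ell^2$ at all the points $x_j$. By (7), $\min(\vartheta,1-\vartheta)\ge c\,\ell^2(j+\tau)^2$ there. For small $\xi$ this forces $|\delta(x_j)|\le C\xi(j+\tau)^{-2}$. That contradicts Lemma 5 once $\xi$ is a small enough constant.

So for every $\tau$ there is a point $x_j$ at which $|\vartheta-\vartheta_P|>\xi\ell^2$. The set of such points has measure at least $\ell/2$. This gives $\|\vartheta-\vartheta_P\|^2_{L^2(-1,1)}\ge\xi^2\ell^5/2$.

(b) We may assume $\Delta s\le1$, so that (15) and (16) hold. For $|k|\le1$ put $x=\frac4\pi\arctan k$, so that $u=\sin^2(\pi x/4)\le\frac12$. By (16), we can replace $b\log\omega$ by a polynomial of degree $M$ in $u$, with an error $O(e^{-cM})$.

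Multiplying (15) by $4-3u$ clears the denominator of $\varphi$ and gives
$$(4-3u)\,\delta=F-P+O(e^{-cM}).$$
Here $F=-(4-3u)(\sigma\log k^2+f+A_\chi)$ is as in Lemma 5, with bounds uniform in $M$. The function $P$ is a trigonometric polynomial in $x$ with at most $2M+3$ frequencies. Lemma 5, (18) and (14) give the claim. ∎

### 4.3. Green's function and mode occupation densities

For both quenches, (10) and Theorem 2 give

$$\|\vartheta-\vartheta_{V_M}\|_1+\|\rho-\rho_{V_M}\|_1\le M^Ce^{-\pi\sqrt{3M}}. \tag{19}$$

The same bound therefore holds for the density of every conserved charge with $|q|\le1$.

In the Ising theory, the stationary value of $\langle\psi^\dagger(x)\psi(0)\rangle$ for $x>0$ is [4]

$$\mathfrak g(x)=\int_0^\infty\frac{dk}{2\pi}\,\frac{\cos kx}{\omega(k)}\,\big(2\vartheta(k)-1\big).$$

Let $\mathfrak g_M$ be the prediction of $V_M$, and let $\mathfrak g_P$ be that of any ensemble of the form (17). Combining (10) and Theorems 2 and 3 with Plancherel's theorem, we obtain

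$$\sup_{x>0}|\mathfrak g-\mathfrak g_M|+\|\mathfrak g-\mathfrak g_M\|_{L^2(0,\infty)}\le M^Ce^{-\pi\sqrt{3M}},\qquad\|\mathfrak g-\mathfrak g_P\|_{L^2(0,\infty)}\ge cM^{-5/2}. \tag{20}$$

To reach an $L^2$ accuracy $\epsilon$, the ensembles of Ref. [4] thus need at least $c\,\epsilon^{-2/5}$ charges. For the ensemble (5), $(1+o(1))\log^2(1/\epsilon)/(3\pi^2)$ charges suffice.

The upper bound extends to all bounded local fermionic observables. For Gaussian states of finitely many fermion modes, the trace norm of the difference of the density matrices is at most half the trace norm of the difference of the Majorana correlation matrices [14].

Here the correlation kernels differ by an integral over $k$ of $\vartheta-\vartheta_{V_M}$ times a kernel of rank at most two, built from bounded plane waves. On an interval of length $l$, the latter has trace norm at most $Cl$. Compressing to finitely many modes does not increase this norm, and operators on finitely many modes are dense in the local algebra. So every operator $O$ in the $C^*$-algebra generated by the fermion fields on that interval satisfies

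$$|\langle O\rangle-\langle O\rangle_{V_M}|\le l\,\|O\|\,M^Ce^{-\pi\sqrt{3M}} .$$

## 5. Conclusions

We have constructed truncated GGEs without a cutoff in a free and in an interacting field theory. They exist and converge for every even state with a finite logarithmic moment. For the Ising mass quench and the Lieb–Liniger condensate quench, their entropy excess obeys the same law (13), whatever the masses or the coupling. The exponent $2\pi\sqrt3$ is set by the quadratic zero of $\vartheta(1-\vartheta)$ at $k=0$. The same zero limits the ultra-local and semi-local truncations to algebraic convergence, so the number of charges they require is superpolynomially larger.

These results are asymptotic. We have not optimized the powers of $M$, and make no claim about the small values of $M$ used in Ref. [4]. The lower bound in (20) concerns the whole half-line rather than a fixed window. The exponent is shown to be sharp for the entropy, not for the Green's function.

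In the Lieb–Liniger model we have taken the thermodynamic Bethe ansatz and the stationary state of Ref. [12] as given, and we control the root density and the filling function. It would be interesting to transfer (19) to the correlation functions of the Bose field, and to treat theories with bound states.
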